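\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\BB}{\mathbf B}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Optimal orthonormal estimates for the wave equation]{Optimal orthonormal Strichartz estimates for the wave equation over fractal time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wave equation, Klein--Gordon equation, Strichartz estimates, orthonormal systems, fractal time}
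\subjclass[2020]{35L05 (primary); 35B45, 42B37, 47B10, 28A80}

\begin{abstract}
We determine the exponents $\beta$ for which orthonormal solutions of the wave
equation in dimension $d\ge2$ satisfy Strichartz estimates with coefficients in
$\ell^\beta$. Time is integrated against an $\alpha$-dimensional Ahlfors regular
measure, which may be Lebesgue measure on the line. For admissible $q,r>2$ with
$r<\infty$, the estimate holds if and only if
\[
 \beta\le\frac q2\qquad\text{and}\qquad\frac1\beta>\frac{2\alpha}{dq}+\frac2r ,
\]
and sufficiency requires only the Frostman condition. This closes the gap left by
Feng, Lee and Lee. It also settles a conjecture of Bez, Kinoshita and Shiraki, which
is true except in its equality case, where it is false. We also obtain the exact range
on $r=\infty$, Lorentz endpoint estimates, the same results for the Klein--Gordon
equation, and critical estimates for the fractional Schr\"odinger equation.
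\end{abstract}

\maketitle

\section{Introduction and main results}

For $a>0$, let $U(t)=e^{it|D|^a}$ act on functions on $\R^d$. The choice $a=1$,
$d\ge2$ gives the wave equation, and we then put $\sigma=(d-1)/2$. The choice
$a\ne1$ gives the fractional Schr\"odinger equation, and we put $\sigma=d/2$. Given a
measure $\mu$ on $\R$, we ask for which $\beta\ge1$ the inequality
\begin{equation}\label{goal}
 \Big\|\sum_j n_j\big|U(t)|D|^{-s}g_j\big|^2\Big\|_{L_t^{q/2}(\mathrm d\mu;L_x^{r/2})}
 \le C\|n\|_{\ell^\beta}
\end{equation}
is valid for all orthonormal families $(g_j)$ in $L^2(\R^d)$ and all sequences $n$.
The case $\beta=1$ is equivalent to the usual Strichartz estimate.

For Lebesgue measure, the problem originates in the work of
Frank--Lewin--Lieb--Seiringer \cite{FLLS} and Frank--Sabin \cite{FS}. When $a=2$ and
$s\ge0$ it is now fully solved, after contributions by
Bez--Hong--Lee--Nakamura--Sawano \cite{BHLNS}, Hadama--Toyoshima \cite{HT},
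Feng--Lee--Lee \cite{FLL}, Gong \cite{Gong} and Gong--Hadama--Toyoshima \cite{GHT}.
For the wave equation, the sufficient conditions of Frank--Sabin and
Bez--Lee--Nakamura \cite{BLN} stay away from the necessary conditions of \cite{BLN} on
an open set of exponents. Bez, Kinoshita and Shiraki \cite[Conjecture~1.2]{BKS}
conjectured that the necessary conditions describe the truth. The main purpose of this
paper is to find the exact range, for Lebesgue as well as fractal time.

\subsection{Strichartz estimates over fractal time}
Throughout, $0<\alpha\le1$, $\alpha<d$, and $\mu$ is a nonzero positive Borel measure with
\begin{equation}\label{frostman}
 \langle\mu\rangle_\alpha:=\sup_I|I|^{-\alpha}\mu(I)<\infty ,
\end{equation}
where $I$ runs over intervals. Its support may be unbounded. We call $\mu$
\emph{Ahlfors regular} if moreover $\mu((t-\delta,t+\delta))\gtrsim\delta^\alpha$ for
$t\in\supp\mu$ and $0<\delta\le1$. Following Lee--Lee--Roncal \cite{LLR}, who proved the
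scalar estimates, we call $(q,r)$ \emph{admissible} if
$\alpha/q\le\sigma(1/2-1/r)$, and \emph{sharp} if equality holds. Unless stated
otherwise,
\[
 s=s(q,r)=\frac d2-\frac dr-\frac{a\alpha}q .
\]

Let $\A$ be the set of admissible pairs with $2<q,r\le\infty$, where for $r=\infty$ we
require that $q<\infty$ and that the pair is not sharp. Little is lost by this
restriction. If $q=2$ or $r=2$, only $\beta=1$ is possible for Ahlfors regular $\mu$
\cite[Theorem~1.11]{FLL}. At the omitted pairs with $r=\infty$, even the scalar wave
estimate is false for Lebesgue measure; see \cite[Section~1]{BKS}.

\subsection{Strichartz estimates for orthonormal families}
Define
\[
 \frac1{\beta_*}=\frac{2\alpha}{dq}+\frac2r,\qquad \beta_0=\min\{\beta_*,q/2\}.
\]
Our $\beta_*$ is the exponent $\beta_{d/2}(q,r)$ of \cite{BKS,FLL}. Feng, Lee and Lee
\cite[Theorem~1.11]{FLL} showed that $\beta\le\beta_0$ is necessary for Ahlfors regular
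$\mu$. Their sufficient conditions for the wave equation \cite[Theorem~1.7]{FLL}
require $\beta<q/2$ and $1/\beta\ge\frac{2\alpha}{(d-1)q}+\frac2r$, with further
restrictions if $d=2$ and $\alpha>1/2$.

We identify a pair with the point $(1/r,1/q)$, and write $O=(0,0)$ and $C=(\frac12,0)$.
Let $F$ be the sharp pair with $\beta_*=q/2$. Then $q/2<\beta_*$ exactly to the left of
the line $OF$; see Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.62]
\fill[blue!10] (0,0)--(0,6)--(2,6)--(3.2,4.2)--cycle;
\draw[->] (0,0)--(7,0) node[below] {$1/r$};
\draw[->] (0,6)--(0,6.8) node[left] {$1/q$};
\draw[thick] (6,0)--(2,6);
\draw[dotted] (2,6)--(0,6);
\draw[dashed] (0,6)--(0,0)--(3.2,4.2);
\node[below left] at (0,0) {$O$};
\node[below] at (6,0) {$C$};
\node[right] at (3.2,4.3) {$F$};
\node at (1.4,4.4) {$\beta\le q/2$};
\node at (3.1,1.3) {$\beta<\beta_*$};
\end{tikzpicture}
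\caption{The exact range for the wave equation, drawn for $\sigma>\alpha$. On the
dashed segments it is $\beta<q/2$.}\label{fig}
\end{figure}

\begin{thm}[The wave equation]\label{thm-wave}
Let $a=1$, $d\ge2$ and $(q,r)\in\A$, and let $\mu$ satisfy \eqref{frostman}.
\begin{enumerate}
\item The estimate \eqref{goal} holds for every $1\le\beta<\beta_0$.
\item If $r<\infty$ and $q/2<\beta_*$, it holds with $\beta=\beta_0=q/2$.
\item If $(1/r,1/q)\ne F$, it holds with $\ell^{\beta_0,1}$ in place of $\ell^\beta$.
\end{enumerate}
The constants depend on $\mu$ only through a factor $\langle\mu\rangle_\alpha^{2/q}$.
\end{thm}

\begin{thm}[The Klein--Gordon equation]\label{thm-KG}
Suppose in addition that $\mu$ has bounded support. Then (1)--(3) of
Theorem~\ref{thm-wave} hold with $e^{it\langle D\rangle}\langle D\rangle^{-s}$ in place
of $U(t)|D|^{-s}$, for every $s\ge s(q,r)$.
\end{thm}

\begin{thm}[The fractional Schr\"odinger equation]\label{thm-schro}
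Let $a\ne1$, and let $(q,r)\in\A$ satisfy $q/2\le\beta_*$.
\begin{enumerate}
\item If the pair is not sharp, $r<\infty$ and $q/2<\beta_*$, then \eqref{goal} holds
with $\beta=q/2$.
\item If the pair is not sharp, or if $a\ne2$ and it differs from $F$, then
\eqref{goal} holds with $\ell^{q/2,1}$ in place of $\ell^\beta$.
\end{enumerate}
\end{thm}

The endpoints missing from Theorems~\ref{thm-wave} and \ref{thm-KG} are false.

\begin{thm}[Necessary conditions]\label{thm-nec}
Let $(q,r)\in\A$, $s=s(q,r)$ and $1<v\le\infty$.
\begin{enumerate}
\item For the wave and Klein--Gordon equations, the estimate fails with
$\ell^{\beta_*,v}$. In particular it fails for all $\beta\ge\beta_*$.
\item Let $\mu$ be Ahlfors regular and $q<\infty$. For all three equations the estimate
fails when $\beta>q/2$. It fails with $\ell^{q/2,v}$ if $r=\infty$, and also if $a\ne1$
and $q/2=\beta_*$.
\end{enumerate}
\end{thm}

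\begin{cor}\label{cor}
Let $\mu$ be Ahlfors regular and $(q,r)\in\A$. For the wave equation, \eqref{goal} holds
if and only if
\[
 \beta<\beta_*\ \text{ and }\ \beta\le q/2\quad(r<\infty),\qquad\qquad
 \beta<q/2\quad(r=\infty).
\]
\end{cor}

\begin{rem}
For Lebesgue measure on $\R$, the conjecture in \cite{BKS} predicts \eqref{goal} for
$\beta\le\beta_*$ when $\beta_*<q/2$, and for $\beta<q/2$ otherwise. By
Corollary~\ref{cor}, all of this is true apart from the case $\beta=\beta_*$, which is
always false. For example, at $q=r=2(d+1)/(d-1)$ the Frank--Sabin range
$\beta\le(d+1)/d$ extends to the exact range $\beta<d/(d-1)$.
\end{rem}

\begin{rem}
Several cases of Theorem~\ref{thm-schro} are known. For $a=2$ and $d>2\alpha$,
$d\ge2$, part (1) is contained in \cite[Theorem~1.5]{FLL}. For Lebesgue measure, part
(1) and the failure on $r=\infty$ are due to Gong \cite{Gong}; if also $a=2$, part (2)
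is due to \cite{GHT} and the failure on $OF$ to \cite{BHLNS}. Our results also cover
the low-dimensional range left open in \cite[Remark~1.10]{FLL}, for pairs in $\A$.

Two endpoint questions are not answered here. One is the $\ell^{\beta_0,1}$ estimate for
the wave equation at the single point $F$. The other is the strong estimate with
$\beta=q/2$ at sharp pairs when $a\ne1,2$, which is also left open in \cite{Gong}.
Neither affects Corollary~\ref{cor}.
\end{rem}

The proofs rest on three observations. First, the squared wave kernel at unit frequency
is dominated by a superposition of spherical measures. The $L^p$-improving property of
spherical means therefore gives better Hilbert--Schmidt bounds than the dispersive
estimate does. Cuenin, Denson and Hickman \cite{CDH} have likewise derived
Hilbert--Schmidt bounds from $L^p\to L^{p'}$ estimates, for space curves. In the plane
we need Schatten exponents below $2$. These come from wave packets and a count of
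incidences with two and three circles, related to the arguments of Kolasa--Wolff
\cite{KW} and to bounds for the light-ray transform \cite[Appendix]{Wolff}.

Second, in the summation scheme of Keel and Tao \cite{KT}, the terms along each diagonal
have disjoint supports, so their Schatten norms add in $\ell^k$. Level sets of the
potential are also used in \cite{HT}, and sums of orthogonal blocks in
\cite[Section~6]{FLL}. Third, when $q/2<\beta_*$, the density of waves of frequency $N$
has small averages over cubes much larger than $1/N$. This resembles the gain of
Klainerman and Tataru \cite{KlT}, and it lets us sum over frequencies at $\beta=q/2$.

\subsection*{Organization}
Section~\ref{sec-prelim} sets up the basic Schatten bounds. The estimates at unit
frequency are proved in Section~\ref{sec-sharp} for sharp pairs and in
Section~\ref{sec-nonsharp} for the others. Frequencies are summed in
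Section~\ref{sec-lorentz}, which gives the Lorentz estimates and includes $r=\infty$,
and in Section~\ref{sec-critical}, which treats $\beta=q/2$ and the Klein--Gordon
equation. The counterexamples are in Section~\ref{sec-nec}.

\section{Preliminaries}\label{sec-prelim}

We normalize $\langle\mu\rangle_\alpha=1$ and abbreviate $L^p_t(\mathrm d\mu;L^c_x)$ to
$L^pL^c$. To a pair $(q,r)$ we attach $p=(q/2)'$ and $c=(r/2)'$. Set
\[
 \kappa=\frac d{d-\sigma}\in(1,2],\qquad k_F=1+\frac{\sigma\kappa}\alpha .
\]
A pair is sharp when $\alpha/p'=\sigma/c$, and in that case $\beta_*'=\kappa c$. At $F$
we have $p=\kappa c=k_F$.

\subsection{Function spaces}
For dyadic $\Lambda\ge1$, let $\V_\Lambda$ be the class of nonnegative simple functions
$V(t,x)$ of bounded support that are constant in $x$ on each dyadic cube of side
$\Lambda$. For dyadic $M>0$, let $\E_M$ denote averaging in $x$ over the dyadic cubes of
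side $1/M$. The next lemma is a form of the atomic decomposition in \cite{KT}.

\begin{lem}\label{lem-levels}
Let $f\ge0$ be an integrable simple function on a measure space, $1\le c<\infty$ and
$\delta>0$. There are disjoint sets $E_m$, $m\in\Z$, each a union of level sets of $f$,
and numbers $h_m\ge0$, such that $f=\sum_mf\ind_{E_m}$ almost everywhere and
\[
 \sum_mh_m^c\lesssim\|f\|_c^c,\qquad
 \|f\ind_{E_m}\|_{\tilde c}\lesssim2^{\delta m(1/\tilde c-1/c)}h_m\quad(1\le\tilde c\le\infty).
\]
\end{lem}
\begin{proof}
Let $E_m$ consist of the $x$ with $f(x)>0$ for which the measure of $\{f\ge f(x)\}$ lies
in $[2^{\delta m},2^{\delta(m+1)})$. Then $E_m$ has measure at most $2^{\delta(m+1)}$,
and $f\le f^*(2^{\delta(m-1)})$ on it, where $f^*$ is the decreasing rearrangement. Take
$h_m=2^{\delta m/c}f^*(2^{\delta(m-1)})$.
\end{proof}

\subsection{Schatten spaces and the duality principle}
We use the standard properties of the Schatten classes $\Sch^k$, including complex
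interpolation and Ky Fan's inequality \cite{Simon}; $\Sch^\infty$ carries the operator
norm. If $T_i=\ind_{X_i}T_i\ind_{Y_i}$, with the $X_i$ disjoint and the $Y_i$ disjoint,
then
\begin{equation}\label{orth}
 \Big\|\sum_iT_i\Big\|_{\Sch^k}^k=\sum_i\|T_i\|_{\Sch^k}^k\qquad(1\le k<\infty).
\end{equation}

Fix a real $\psi\in C_c^\infty(\R)$ supported in $[1/2,2]$. Put
\[
 Sg=U(t)\psi(|D|)g,\qquad \K=SS^*,\qquad B(V)=S^*VS,
\]
where adjoints refer to $L^2(\mathrm d\mu\,\mathrm dx)$. For
$\gamma=\sum_jn_j|g_j\rangle\langle g_j|\ge0$ we have
\begin{equation}\label{dual}
 \iint V\sum_jn_j|Sg_j|^2\rd x\rd\mu=\Tr(\gamma B(V))
 \le\|\gamma\|_{\Sch^\beta}\|B(V)\|_{\Sch^{\beta'}} .
\end{equation}
This is the duality of \cite{FLLS,FS}. Also
$\|B(V)\|_{\Sch^k}=\|V^{1/2}\K V^{1/2}\|_{\Sch^k}$ for $V\ge0$. Computing the trace for
$c=1$, using unitarity for $c=\infty$, and interpolating, we get
\begin{equation}\label{trivial}
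 \|B(V)\|_{\Sch^c}\lesssim\|V\|_{L^1L^c},\qquad1\le c\le\infty .
\end{equation}

\subsection{Dispersive estimates}
The kernel of $\K$ is $K_{t-\tau}(x-y)$, where $K_t$ is the convolution kernel of
$U(t)\psi(|D|)^2$. By Plancherel's theorem and stationary phase,
$\|K_t\|_2\lesssim1$ and $\|K_t\|_\infty\lesssim\langle t\rangle^{-\sigma}$. For $a=1$ we
have the standard refinement
\begin{equation}\label{shell}
 |K_t(x)|\lesssim_L\langle t\rangle^{-\sigma}\langle|x|-|t|\rangle^{-L}\qquad\text{for all }L.
\end{equation}
We also need the theorem of Strichartz \cite{Str} and Littman \cite{Lit} that averaging
over the unit sphere of $\R^d$, $d\ge2$, is bounded from $L^{(d+1)/d}$ to $L^{d+1}$.

\begin{lem}\label{lem-kernel}
Let $\Delta$ be the closed triangle with vertices $(1,0)$, $(0,1)$,
$(\kappa/2,\kappa/2)$. For $(1/c_1,1/c_2)\in\Delta$ and $f_1,f_2\ge0$,
\[
 \iint|K_t(x-y)|^2f_1(x)f_2(y)\rd x\rd y
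 \lesssim\langle t\rangle^{-d(1/c_1+1/c_2-1)}\|f_1\|_{c_1}\|f_2\|_{c_2}.
\]
\end{lem}
\begin{proof}
By interpolation it is enough to check the vertices. The first two follow from
$\|K_t\|_2\lesssim1$. For $a\ne1$ the third is $(1,1)$, and it follows from the bound on
$\|K_t\|_\infty$. For $a=1$ we have $\kappa/2=d/(d+1)$. By scaling, the mean over the
sphere of radius $R$ has $L^{(d+1)/d}\to L^{d+1}$ norm $CR^{-d(d-1)/(d+1)}$. So by
\eqref{shell} and polar coordinates, convolution with $|K_t|^2$ has norm at most a
constant times
\[
 \langle t\rangle^{1-d}\int_0^\infty\langle R-|t|\rangle^{-L}R^{\frac{d-1}{d+1}}\rd R
 \lesssim\langle t\rangle^{-\frac{d(d-1)}{d+1}}.\qedhere
\]
\end{proof}

\subsection{Blocks in time}
Let $I,I'$ be dyadic intervals of length $\ell=2^j$, $j\ge0$. Write $I\sim I'$ if the
closures of their parents meet and, when $j\ge1$, their own closures do not. The squares
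$I\times I'$ tile $\R^2$, and $I'=I+n\ell$ with $|n|\le3$. On such a square
$\langle t-\tau\rangle\simeq\ell$, and $\ell\le|t-\tau|\le4\ell$ if $j\ge1$.

We say that $\BB(p,c_1,c_2,k;\lambda)$ holds, with \emph{gain} $\varepsilon\ge0$, if
\[
 \|V_1^{1/2}\K V_2^{1/2}\|_{\Sch^k}\lesssim\Lambda^{-\varepsilon}\ell^{\alpha/p'-\lambda}
 \|V_1\|_{L^pL^{c_1}}^{1/2}\|V_2\|_{L^pL^{c_2}}^{1/2}
\]
for all $\Lambda$, all $I\sim I'$, and all $V_1,V_2\in\V_\Lambda$ with time supports in
$I$ and $I'$ respectively. The gain is $0$ unless mentioned. Since
$\mu(I)\le\ell^\alpha$, the statement persists when $p$ or $k$ is increased. The set of
valid tuples $(1/p,1/c_1,1/c_2,1/k,\lambda,\varepsilon)$ is convex, by complex
interpolation of $(W_1,W_2)\mapsto W_1\K W_2$. Here we use that the Schatten norm depends
only on $|W_1|,|W_2|$, and that the usual analytic families, built from powers of
$V(t,x)$ and $\|V(t)\|_c$, have moduli in $\V_\Lambda$.

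\begin{lem}\label{lem-basic}
The following hold.
\begin{enumerate}
\item[(i)] $\BB(1,c,c,c;0)$ for $1\le c\le\infty$.
\item[(ii)] $\BB\big(\infty,c_1,c_2,\infty;\frac\sigma2(\frac1{c_1}+\frac1{c_2})\big)$
for $c_1,c_2>\max\{1,\sigma/\alpha\}$.
\item[(iii)] $\BB\big(1,c_1,c_2,2;\frac d2(\frac1{c_1}+\frac1{c_2}-1)\big)$ for
$(1/c_1,1/c_2)\in\Delta$.
\item[(iv)] $\BB(1,1,1,2;\sigma)$, with gain $1/2$ if $a=1$.
\end{enumerate}
\end{lem}
\begin{proof}
H\"older's inequality gives
$\|V_1^{1/2}\K V_2^{1/2}\|_{\Sch^k}^2\le\|B(V_1)\|_{\Sch^k}\|B(V_2)\|_{\Sch^k}$, so (i)
follows from \eqref{trivial}. For (ii), note that $U(t)\psi(|D|)^2$ maps $L^{(2c')'}$ to
$L^{2c'}$ with norm $O(|t|^{-\sigma/c})$. If $V$ has time support in $I$ and
$\sigma/c<\alpha$, Schur's test in time and \eqref{frostman} give
\[
 \|B(V)\|_{\Sch^\infty}\lesssim\|V\|_{L^\infty L^c}\sup_{t\in I}\int_I|t-\tau|^{-\sigma/c}\rd\mu(\tau)
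 \lesssim\ell^{\alpha-\sigma/c}\|V\|_{L^\infty L^c}.
\]
The squared Hilbert--Schmidt norm is the integral of
$|K_{t-\tau}(x-y)|^2V_1(t,x)V_2(\tau,y)$. Thus (iii) follows from
Lemma~\ref{lem-kernel}, and (iv) without gain from the dispersive estimate. Finally let
$a=1$. A sphere meets a cube of side $\Lambda$ in area $O(\Lambda^{d-1})$, so by
\eqref{shell} the average of $|K_t|^2$ over any such cube is
$O(\Lambda^{-1}\langle t\rangle^{-2\sigma})$. As $V_2\in\V_\Lambda$, this gives the gain.
\end{proof}

\section{Sharp admissible pairs}\label{sec-sharp}

\begin{prop}\label{prop-sharp}
Let $(q,r)\in\A$ be sharp and different from $F$, and let $k=\beta_0'$. Then
\begin{equation}\label{unit}
 \|B(V)\|_{\Sch^k}\lesssim\Lambda^{-\varepsilon}\|V\|_{L^pL^c}\qquad(V\in\V_\Lambda)
\end{equation}
for some $\varepsilon\ge0$. If $a=1$ and $q/2<\beta_*$, one can take $\varepsilon>0$.
\end{prop}

The main input is one block estimate on the line $k=\kappa c$, strictly beyond $F$.

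\begin{prop}\label{prop-key}
There is $k_0\in(1,k_F)$ such that $\BB(k_0,c_0,c_0,k_0;\sigma/c_0)$ holds with
$c_0=k_0/\kappa$.
\end{prop}

If $k_F>2$, this is Lemma~\ref{lem-basic}(iii) at the vertex $(\kappa/2,\kappa/2)$, with
$k_0=2$. We have $k_F=1+d/\alpha$ for $a\ne1$, and
$k_F=1+\frac{d(d-1)}{(d+1)\alpha}$ for $a=1$. So only the case $a=1$, $d=2$,
$\alpha\ge2/3$ remains; it is proved in Section~\ref{sec-plane}.

\subsection{Summation over time scales}
Let $\K_j$ be the sum of $\ind_I\K\ind_{I'}$ over the pairs $I\sim I'$ of length $2^j$.
Treating each offset $n$ separately, \eqref{orth} gives
\begin{equation}\label{Kj}
 \|W_1\K_jW_2\|_{\Sch^k}^k\lesssim\sum_{I\sim I',\ |I|=2^j}\|\ind_IW_1\K W_2\ind_{I'}\|_{\Sch^k}^k .
\end{equation}

\begin{lem}\label{lem-diag}
Let $V=\sum_mV_m$, where the $V_m\ge0$ have disjoint supports. Suppose that, for some
$\eta>0$ and all $j,m_1,m_2$,
\[
 \|V_{m_1}^{1/2}\K_jV_{m_2}^{1/2}\|_{\Sch^k}\le2^{-\eta(|m_1-j|+|m_2-j|)}(A_{m_1}A_{m_2})^{1/2}.
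\]
Then $\|B(V)\|_{\Sch^k}\lesssim\|(A_m)\|_{\ell^k}$.
\end{lem}
\begin{proof}
Write
$V^{1/2}\K V^{1/2}=\sum_{n_1,n_2\in\Z}\sum_{j\ge0}V_{j+n_1}^{1/2}\K_jV_{j+n_2}^{1/2}$.
For fixed $n_1,n_2$, \eqref{orth} applies to the sum in $j$. With the Cauchy--Schwarz
inequality it bounds that sum by $2^{-\eta(|n_1|+|n_2|)}\|(A_m)\|_{\ell^k}$.
\end{proof}

\begin{lem}\label{lem-crit}
Let $1<c\le k<\infty$ and $\delta>0$. Suppose that, for all $c_1,c_2$ near $c$,
\[
 \BB\Big(k,c_1,c_2,k;\ \frac\alpha{k'}+\frac\delta2\Big(\frac1{c_1}+\frac1{c_2}-\frac2c\Big)\Big)
\]
holds with gain $\varepsilon$. Then
$\|B(V)\|_{\Sch^k}\lesssim\Lambda^{-\varepsilon}\|V\|_{L^kL^c}$ for $V\in\V_\Lambda$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem-levels} to $V(t,\cdot)$ for each $t$. This gives $V=\sum_mV_m$ with
$V_m\in\V_\Lambda$, and functions $h_m(t)$. By \eqref{Kj}, the hypothesis, and
Cauchy--Schwarz in $I$,
\[
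 \|V_{m_1}^{1/2}\K_jV_{m_2}^{1/2}\|_{\Sch^k}\lesssim\Lambda^{-\varepsilon}
 \prod_{i=1}^2\Big(2^{\delta(m_i-j)(1/c_i-1/c)}\|h_{m_i}\|_{L^k(\mathrm d\mu)}\Big)^{1/2}.
\]
Take $1/c_i=1/c\pm\eta$ with $\eta$ small and the sign opposite to that of $m_i-j$. Then
Lemma~\ref{lem-diag} applies. Since $k\ge c$, we have
$\sum_mh_m(t)^k\lesssim\|V(t)\|_c^k$, and the claim follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-sharp}}
\emph{The case $q/2<\beta_*$.} Here $k=p$. In the $(1/c,1/k)$-plane, let $\mathcal H$ be
the convex hull of
\[
 (0,0),\qquad G=(1/c_0,1/k_0),\qquad Y=(1,1/2),\qquad(1,0).
\]
By Lemma~\ref{lem-basic}(i), (iv) and Proposition~\ref{prop-key},
$\BB(k,c,c,k;\sigma/c)$ holds on $\mathcal H$.

The pairs under consideration form an open segment of the line
$1/k=1-\sigma/(\alpha c)$. One end is $F'=(\kappa/k_F,1/k_F)$, which is interior to the
edge of $\mathcal H$ from $(0,0)$ to $G$ because $k_0<k_F$. The other end is
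$(\alpha/\sigma,0)$ if $\sigma\ge\alpha$, and $(1,1-\sigma/\alpha)$ otherwise. It belongs
to $\mathcal H$ because $\sigma\ge1/2$, and it is not on that edge because $\alpha<d$.
Hence our point $(1/c,1/k)$ is interior to $\mathcal H$.

Fix $Z=(1/c_3,0)$ with $\max\{1,\sigma/\alpha\}<c_3<\infty$. For small $\theta>0$ we can
write $(1/c,1/k)=(1-2\theta)X+\theta Y+\theta Z$ with $X\in\mathcal H$. By
Lemma~\ref{lem-basic}(ii), the two spatial exponents at $Z$ can be perturbed
independently. Convexity then gives
$\BB(k,c_1,c_2,k;\frac\sigma2(\frac1{c_1}+\frac1{c_2}))$ for all $c_1,c_2$ near $c$. If
$a=1$, the point $Y$ contributes a gain $\theta/2$. Since $\alpha/k'=\sigma/c$ and
$k>\kappa c$, Lemma~\ref{lem-crit} with $\delta=\sigma$ proves \eqref{unit}.

\emph{The case $\beta_*<q/2$.} Here $k=\kappa c>k_F$ and $p<k$. Interpolating
Proposition~\ref{prop-key} with $\BB(1,\infty,\infty,\infty;0)$ gives
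$\BB(p_0,c,c,k;\sigma/c)$, where $1/p_0'=k_0/(kk_0')$. The inequality $k_0<k_F$ is
equivalent to $\alpha/k_0'<\sigma/c_0$. Hence $\alpha/p_0'<\sigma/c=\alpha/p'$, that is,
$p_0<p$.

Apply Lemma~\ref{lem-levels} on $(\R,\mu)$ to $f(t)=\|V(t)\|_c$, with exponent $p$ and
$\delta=\alpha$, and put $V_m=V\ind_{E_m}(t)$. Let $p_1,p_2\in(p_0,k)$. In the block
estimate, use H\"older's inequality to pass from $L^{p_0}(I)$ to $L^{p_i}(I)$. Then sum in
$I$, using \eqref{Kj} and $\ell^{p_i}\subset\ell^k$. We obtain
\[
 \|V_{m_1}^{1/2}\K_jV_{m_2}^{1/2}\|_{\Sch^k}\lesssim
 \prod_{i=1}^2\Big(2^{\alpha(m_i-j)(1/p_i-1/p)}h_{m_i}\Big)^{1/2}.
\]
Choose $1/p_i=1/p\pm\eta$ as before. Lemma~\ref{lem-diag} gives
$\|B(V)\|_{\Sch^k}\lesssim\|h\|_{\ell^k}\le\|h\|_{\ell^p}\lesssim\|V\|_{L^pL^c}$. \qed

\subsection{The wave equation in two dimensions}\label{sec-plane}
Let $a=1$, $d=2$ and $\alpha\ge2/3$, so that $\kappa=4/3$ and $k_F=1+2/(3\alpha)$. We
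prove Proposition~\ref{prop-key} with $k_0=1+u$, where
\[
 u=2/3\quad\text{if }\alpha<1,\qquad\qquad u=3/5\quad\text{if }\alpha=1 .
\]
Blocks with $\ell=1$ are covered by Lemma~\ref{lem-basic}(i). So let $\ell\ge2$, and
translate time so that $I,I'\subset[-4\ell,4\ell]$. We write $z=(t,x)$ and
$z'=(\tau,y)$ with $t\in I$ and $\tau\in I'$.

\smallskip\noindent\emph{Step 1: wave packets.}
For $\omega\in\mathbb S^1$ and $T=(\zeta,\omega)\in\R^2\times\mathbb S^1$, put
\[
 w_\omega(v)=\big(1+|v\cdot\omega|+\ell^{-1/2}|v\cdot\omega^\perp|\big)^{-20},\qquad
 w_T(t,x)=w_\omega(x+t\omega-\zeta),
\]
and $b_T(V)=\ell^{-1/2}\iint Vw_T\rd x\rd\mu$. With $\mathrm dT=\mathrm d\zeta\,\mathrm d\omega$,
we claim that
\begin{equation}\label{planks}
 \|V_1^{1/2}\K V_2^{1/2}\|_{\Sch^k}^k\lesssim\int\big(b_T(V_1)b_T(V_2)\big)^{k/2}\rd T,
 \qquad1\le k\le2 .
\end{equation}
Take a real $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$, and let
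\[
 \Phi_T(t,x)=\frac{\ell^{1/4}}{(2\pi)^2}\int e^{i((x-\zeta)\cdot\xi+t|\xi|)}
 \chi\big(\ell^{1/2}\angle(\xi,\omega)\big)\psi(|\xi|)\rd\xi .
\]
By Plancherel's theorem, $K_{t-\tau}(x-y)=\int\Phi_T(z)\overline{\Phi_T(z')}\rd T$. For
$|t|\le4\ell$, the function $t(|\xi|-\xi\cdot\omega)$ has bounded derivatives in the
variables $(\xi\cdot\omega,\ell^{1/2}\xi\cdot\omega^\perp)$ on the support of the
amplitude. Integration by parts therefore gives $|\Phi_T|\lesssim\ell^{-1/4}w_T$.

Write $V_i^{1/2}\Phi_Tw_T^{-1/2}=\lambda_i(T)f_{i,T}$, with $f_{i,T}$ a unit vector in
$L^2(\mathrm d\mu\,\mathrm dx)$ and $\lambda_i(T)\ge0$. Then
$\lambda_i(T)^2\lesssim b_T(V_i)$. Consider the linear map that sends a function
$\lambda(T)$ to the operator with kernel
\[
 \int\lambda(T)\big(w_T(z)w_T(z')\big)^{1/2}f_{1,T}(z)\overline{f_{2,T}(z')}\rd T .
\]
It sends $\lambda_1\lambda_2$ to $V_1^{1/2}\K V_2^{1/2}$. It is bounded from $L^1$ to
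$\Sch^1$ because $w_T\le1$. It is bounded from $L^2$ to $\Sch^2$ by Cauchy--Schwarz in
$T$, because $|t-\tau|\ge\ell$ implies
\[
 \int w_T(z)w_T(z')\rd T\lesssim\ell^{1/2}\int_{\mathbb S^1}
 \big(1+\ell^{-1/2}|x-y+(t-\tau)\omega|\big)^{-20}\rd\omega\lesssim1 .
\]
Interpolation proves \eqref{planks}.

\smallskip\noindent\emph{Step 2: directions seen from a point.}
Let $\nu_z$ be the measure on $\mathbb S^1$ obtained by pushing forward
\[
 \langle|x-y|-|t-\tau|\rangle^{-5}V_2(\tau,y)\rd y\rd\mu(\tau)
 \quad\text{under}\quad e=\operatorname{sgn}(\tau-t)\frac{x-y}{|x-y|}.
\]
Divide $\mathbb S^1$ into $8\lceil\ell^{1/2}\rceil$ equal arcs $J$, and let
$\Sigma(z)=\sum_J\nu_z(J)^u$. We claim that
\begin{equation}\label{Sigma}
 \int b_T(V_1)b_T(V_2)^u\rd T\lesssim\ell^{-(1+u)/2}\iint V_1\Sigma\rd x\rd\mu .
\end{equation}
Expand $b_T(V_1)$ and substitute $\zeta=x+t\omega-v$. We have
$w_\omega(v'+v)\le w_\omega(v')/w_\omega(v)$ and
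$\int w_\omega^{1-u}\lesssim\ell^{1/2}$. So the left side of \eqref{Sigma} is at most a
constant times
\[
 \iint V_1(z)\int_{\mathbb S^1}b_{(x+t\omega,\omega)}(V_2)^u\rd\omega\rd x\rd\mu(t).
\]
Put $R=|t-\tau|$ and $v=R\omega-|x-y|e$. Then
$w_{(x+t\omega,\omega)}(z')=w_\omega(v)=:A^{-20}$, and $|v|\le\ell^{1/2}A$. From
$|x-y|^2-R^2=|v|^2-2Rv\cdot\omega$ and $R\ge\ell$ we get $||x-y|-R|\le3A^2$. Also
$|\omega-e|\le2|v|/R\le2\ell^{-1/2}A$. Consequently
\[
 b_{(x+t\omega,\omega)}(V_2)\lesssim\ell^{-1/2}\sum_J
 \big\langle\ell^{1/2}\operatorname{dist}(\omega,J)\big\rangle^{-10}\nu_z(J).
\]
Raise this to the power $u<1$, use subadditivity, and integrate in $\omega$. This gives
\eqref{Sigma}.

\smallskip\noindent\emph{Step 3: two and three circles.}
Let $H=\|V_2\|_{L^2L^1}$, and define
\[
 \Xi_2(z)=\int\big(1+\ell^{1/2}|e_1\wedge e_2|\big)\rd\nu_z^{\otimes2},\qquad
 \Xi_3(z)=\int\Big(1+\ell^{3/2}\prod_{i<i'}|e_i-e_{i'}|\Big)\rd\nu_z^{\otimes3}.
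\]
We show that
\begin{equation}\label{Xi}
 \sup_{t\in I}\int\Xi_2\rd x\lesssim\ell^{\alpha+1/2}H^2,\qquad\qquad
 \int_I\!\int\Xi_3\rd x\rd t\lesssim\ell^3H^3\quad\text{if }\alpha=1 .
\end{equation}
Fix points $(\tau_i,y_i)$ with $\tau_i\in I'$, and put $r_i(z)=|x-y_i|-|t-\tau_i|$. For
fixed $t$ and $y_1\ne y_2$, the map $x\mapsto(r_1,r_2)$ is at most two-to-one and has
Jacobian $|e_1\wedge e_2|$. Hence
$\int\langle r_1\rangle^{-5}\langle r_2\rangle^{-5}|e_1\wedge e_2|\rd x\lesssim1$.

Next, two annuli $\{||x-y_i|-R_i|\le1\}$ meet in area
$O((1+R_1+R_2)\langle R_1-R_2\rangle^{-1/2})$. This is trivial for $|R_1-R_2|\le4$.
Otherwise they meet only if $D=|y_1-y_2|\ge|R_1-R_2|/2$. On the circle $|x-y_1|=R$, with
angle $\vartheta$ measured from $y_2-y_1$, the second annulus confines $2RD\cos\vartheta$
to an interval of length $O(1+R_2)$. It thus cuts out arcs of total length
$O((R(1+R_2)/D)^{1/2})$, and we integrate over $|R-R_1|\le1$. Summing over annuli, we find
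\[
 \int\langle r_1\rangle^{-5}\langle r_2\rangle^{-5}\rd x\lesssim\ell\langle\tau_1-\tau_2\rangle^{-1/2}.
\]
Since $\ell^{1/2}\lesssim\ell\langle\tau_1-\tau_2\rangle^{-1/2}$, the two bounds give
\[
 \int\Xi_2\rd x\lesssim\ell\iint\frac{\|V_2(\tau_1)\|_1\|V_2(\tau_2)\|_1}
 {\langle\tau_1-\tau_2\rangle^{1/2}}\rd\mu(\tau_1)\rd\mu(\tau_2)\lesssim\ell^{\alpha+1/2}H^2,
\]
by Schur's test and $\alpha>1/2$.

Now let $\alpha=1$, so that $\nu_z(\mathbb S^1)\le\|V_2\|_{L^1L^1}\le\ell^{1/2}H$. The
constant term in $\Xi_3$ is at most $\ell^{1/2}H\,\Xi_2$, and its integral is
$O(\ell^3H^3)$. For the other term use the map $(t,x)\mapsto(r_1,r_2,r_3)$. Its Jacobian
is $|\det(1,e_i)_{i=1}^3|=\frac12\prod_{i<i'}|e_i-e_{i'}|$. The preimages of a point at
which this Jacobian is nonzero are nondegenerate common zeros of three quadratic
polynomials, so there are at most $8$ of them by B\'ezout's theorem. By the area formula,
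this term contributes $O(\ell^{3/2}\|V_2\|_{L^1L^1}^3)=O(\ell^3H^3)$. This proves
\eqref{Xi}.

\smallskip\noindent\emph{Step 4: bounds for $\Sigma$.}
Split the arcs into $16$ classes, according to octant and parity. Fix a class, number its
arcs consecutively, and let $\nu_i=\nu_z(J_i)$. For $e\in J_i$ and $e'\in J_{i'}$ we have
$|e-e'|\ge|e\wedge e'|\gtrsim\ell^{-1/2}|i-i'|$. In particular
$\sum_{i,i'}\nu_i\nu_{i'}(1+|i-i'|)\lesssim\Xi_2$.

For $u=2/3$ we argue as in Carlson's inequality. Let $m=\sum_i\nu_i$, which we may assume
positive, and $D_{i'}=\sum_i\nu_i(1+|i-i'|)$. By H\"older's inequality with
$\varrho=D_{i'}/m\ge1$,
\[
 \sum_i\nu_i^{2/3}\le\Big(\sum_i\nu_i(\varrho+|i-i'|)\Big)^{2/3}
 \Big(\sum_i(\varrho+|i-i'|)^{-2}\Big)^{1/3}\lesssim(mD_{i'})^{1/3}.
\]
Cube this, multiply by $\nu_{i'}/m$, and sum in $i'$. We get $\Sigma^3\lesssim\Xi_2$. With
\eqref{Sigma} and \eqref{Xi},
\begin{equation}\label{asym1}
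 \int b_T(V_1)b_T(V_2)^{2/3}\rd T\lesssim\ell^{(\alpha-2)/3}\|V_1\|_{L^1L^{3/2}}\|V_2\|_{L^2L^1}^{2/3}.
\end{equation}

For $u=3/5$ and $\alpha=1$, let $\nu_n^*$ be the $n$th largest of the $\nu_i$. Keeping
only the $n$ heaviest arcs gives $n^3(\nu_n^*)^2\lesssim\Xi_2$ and
$n^6(\nu_n^*)^3\lesssim\Xi_3$; for $n\le2$ the latter uses the constant term. Splitting at
$n=\Xi_3^{2/3}/\Xi_2$, we obtain
\[
 \Sigma\lesssim\sum_{n\ge1}\min\big\{\Xi_2^{3/10}n^{-9/10},\ \Xi_3^{1/5}n^{-6/5}\big\}
 \lesssim\Xi_2^{1/5}\Xi_3^{1/15}.
\]
By H\"older's inequality and \eqref{Xi},
$\int_I\int\Sigma^{15/4}\rd x\rd t\lesssim(\ell^{5/2}H^2)^{3/4}(\ell^3H^3)^{1/4}$. Thus
$\|\Sigma\|_{L^{15/4}(\mathrm dt\,\mathrm dx)}\lesssim\ell^{7/10}H^{3/5}$. Since
$\mathrm d\mu\le\mathrm dt$, \eqref{Sigma} yields
\begin{equation}\label{asym2}
 \int b_T(V_1)b_T(V_2)^{3/5}\rd T\lesssim\ell^{-1/10}\|V_1\|_{L^{15/11}L^{15/11}}\|V_2\|_{L^2L^1}^{3/5}.
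\end{equation}

\smallskip\noindent\emph{Step 5: symmetrization.}
Both \eqref{asym1} and \eqref{asym2} have the form
$\ell^\varkappa\|V_1\|_{L^{p_1}L^{c_1}}\|V_2\|_{L^2L^1}^u$ on the right, and they also
hold with $I$ and $I'$ interchanged. In both cases $1/c_1+u=4/3=k_0/c_0$. Define $\bar p$
by $k_0/\bar p=1/p_1+u/2$. Normalize $\|V_i\|_{L^{\bar p}L^{c_0}}=1$, let
$h_i(t)=\|V_i(t)\|_{c_0}$, and put
\[
 V_i^\flat=h_i^{\bar p/p_1}(V_i/h_i)^{c_0/c_1},\qquad V_i^\sharp=h_i^{\bar p/2}(V_i/h_i)^{c_0}.
\]
These have norm one in $L^{p_1}L^{c_1}$ and $L^2L^1$ respectively, and
$V_i^{k_0}=V_i^\flat(V_i^\sharp)^u$. By H\"older's inequality,
\[
 \big(b_T(V_1)b_T(V_2)\big)^{k_0/2}\le
 \big(b_T(V_1^\flat)b_T(V_2^\sharp)^u\big)^{1/2}\big(b_T(V_2^\flat)b_T(V_1^\sharp)^u\big)^{1/2}.
\]
So \eqref{planks} and Cauchy--Schwarz give
$\|V_1^{1/2}\K V_2^{1/2}\|_{\Sch^{k_0}}\lesssim\ell^{\varkappa/k_0}$. The values are
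\[
 \big(k_0,c_0,\bar p,\tfrac\varkappa{k_0}\big)=\big(\tfrac53,\tfrac54,\tfrac54,\tfrac{\alpha-2}5\big)
 \ \ (\alpha<1),\qquad\big(\tfrac85,\tfrac65,\tfrac{48}{31},-\tfrac1{16}\big)\ \ (\alpha=1).
\]
In each case $\varkappa/k_0=\alpha/\bar p'-1/(2c_0)$ and $\bar p\le k_0<k_F$. This
completes the proof of Proposition~\ref{prop-key}. \qed

\section{Non-sharp admissible pairs}\label{sec-nonsharp}

\begin{prop}\label{prop-all}
For every pair in $\A$ other than $F$, \eqref{unit} holds with $k=\beta_0'$ and some
$\varepsilon\ge0$. One can take $\varepsilon>0$ if $q/2<\beta_*$ and either $a=1$ or the
pair is not sharp.
\end{prop}
\begin{proof}
For $q=\infty$ this is \eqref{trivial}. We may interpolate with \eqref{trivial} at $c=1$,
which corresponds to $O$. Since $1/\beta_0$ is homogeneous of degree one in $(1/r,1/q)$,
this carries \eqref{unit} from a point $X$ to $\theta X$, $0<\theta\le1$, with gain
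$\theta\varepsilon$. With Proposition~\ref{prop-sharp}, this covers all pairs with
$\beta_*<q/2$.

Let $q/2<\beta_*$. We choose a sharp pair $X=(1/r_X,1/q_X)\in\A$ to the left of $OF$ and
$\theta\le1$ with
\[
 1/q=\theta/q_X,\qquad1/r\le\theta/r_X .
\]
If $1/q$ exceeds the ordinate of $F$, take $q_X=q$; otherwise take $X$ close to $F$. The
inequality is strict if $(q,r)$ is not sharp. At $\theta X$ we have \eqref{unit} with the
required $p=k$ and with a spatial exponent $\tilde c\ge c$. It remains to note that
$\|V(t)\|_{\tilde c}\le\Lambda^{-d(1/c-1/\tilde c)}\|V(t)\|_c$ for $V\in\V_\Lambda$.

Finally consider the open segment $OF$, where $k=p$ and $\alpha/k'=d/c-d/k$. By
Lemma~\ref{lem-basic}(i) and Proposition~\ref{prop-key}, $\BB(k,c,c,k;d/c-d/k)$ holds on
the triangle with vertices $(0,0)$, $(1,1)$ and $G$ in the $(1/c,1/k)$-plane. Our point
lies on the open segment from $(1,1)$ to $F'$, so it is interior to this triangle. Write
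it as $(1-\theta)X+\theta(1/c_3,1/2)$, with $X$ in the triangle, $\theta>0$ and
$1/2<1/c_3<\kappa/2$. Since $(1/c_3,1/c_3)$ is interior to $\Delta$,
Lemma~\ref{lem-basic}(iii) and convexity give
$\BB(k,c_1,c_2,k;\frac d2(\frac1{c_1}+\frac1{c_2})-\frac dk)$ for $c_1,c_2$ near $c$. Now
apply Lemma~\ref{lem-crit} with $\delta=d$.
\end{proof}

We now rescale. Let $\gamma=\sum_jn_j|g_j\rangle\langle g_j|\ge0$ have finite rank. For
dyadic $N$, let $\Pi_N$ be the Fourier projection onto $N/2\le|\xi|<2N$, and put
\[
 \rho_N=\sum_jn_j|U(t)\psi(|D|/N)g_j|^2,\qquad\gamma_N=\Pi_N\gamma\Pi_N .
\]
The projections $\Pi_N$ split into two orthogonal families, so
\begin{equation}\label{pinch}
 \sum_N\|\gamma_N\|_{\Sch^\beta}^\beta\le2\|\gamma\|_{\Sch^\beta}^\beta,\qquad1\le\beta<\infty .
\end{equation}
The measure $N^{a\alpha}\mu(N^{-a}\,\cdot)$ has the same Frostman constant as $\mu$.
Therefore \eqref{dual} and Proposition~\ref{prop-all}, with $\Lambda=N/M$, give
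\begin{equation}\label{averaged}
 \|\E_M\rho_N\|_{L^{q/2}L^{r/2}}\lesssim(M/N)^\varepsilon N^{2s(q,r)}\|\gamma_N\|_{\Sch^{\beta_0}},
 \qquad M\le N .
\end{equation}
The same bound holds for $\rho_{N,h}(t,x)=\rho_N(t,x+h/N)$, $h\in\Z^d$, as we see by
translating the $g_j$. Since $\rho_N\ge0$ has spatial Fourier support in $|\xi|\le4N$, it
is reproduced by a Schwartz kernel at scale $1/N$. Hence
\begin{equation}\label{constancy}
 \rho_N\lesssim\sum_{h\in\Z^d}\langle h\rangle^{-d-1}\E_N\rho_{N,h},
\end{equation}
and in particular
\begin{equation}\label{local}
 \|\rho_N\|_{L^{q/2}L^{r/2}}\lesssim N^{2s(q,r)}\|\gamma_N\|_{\Sch^{\beta_0}} .
\end{equation}

\section{Lorentz estimates and the boundary $r=\infty$}\label{sec-lorentz}

Fix the target pair and $s=s(q,r)$. Choose $\psi(\lambda)=\lambda^{-s}\psi_0(\lambda)$,
where $\sum_N\psi_0(\lambda/N)=1$ for $\lambda>0$. Then
$|D|^{-s}=\sum_NN^{-s}\psi(|D|/N)$. It suffices to prove our estimates for finitely many
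$n_j\ge0$, with the sum in $N$ restricted to a finite set, and with uniform constants.
Indeed, the rank-one case applied to frequency tails then shows that the series for each
$U|D|^{-s}g_j$ converges in $L^qL^r$. Its limit is the usual distribution, as $s<d/2$.
Infinite families follow by monotone convergence. In this section and the next, $\rho$
denotes the resulting truncated sum $\sum_jn_j|U|D|^{-s}g_j|^2$.

The following is a pointwise form of Bourgain's summation argument. Compare
\cite{BHLNS} and the Besov interpolation inequality in \cite{GHT}.

\begin{lem}\label{lem-two}
Let $(1/r,1/q)$ be the midpoint of two pairs $X_\pm\in\A\setminus\{F\}$ with
$s(X_+)\ne s(X_-)$. Put $\beta_\pm=\beta_0(X_\pm)$ and $2/\beta=1/\beta_++1/\beta_-$. Then
\eqref{goal} holds with $\ell^{\beta,1}$.
\end{lem}
\begin{proof}
By summation by parts, we may assume that $\gamma$ is a projection of rank $n$, and must
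bound the norm of $\rho$ by $Cn^{1/\beta}$. Let $s_\pm=s(X_\pm)$ and
$Y_\pm=\sup_NN^{-2s_\pm}\rho_N$. Since $\beta_\pm\le\min\{q_\pm/2,r_\pm/2\}$, Minkowski's
inequality, \eqref{local} and \eqref{pinch} give
\[
 \|Y_\pm\|_{L^{q_\pm/2}L^{r_\pm/2}}\le
 \Big(\sum_N\|N^{-2s_\pm}\rho_N\|_{L^{q_\pm/2}L^{r_\pm/2}}^{\beta_\pm}\Big)^{1/\beta_\pm}
 \lesssim n^{1/\beta_\pm}.
\]
As $s_+-s=s-s_-\ne0$, we have pointwise
\[
 \rho^{1/2}\le\sum_NN^{-s}\rho_N^{1/2}\le\sum_N\min_\pm N^{s_\pm-s}Y_\pm^{1/2}
 \lesssim(Y_+Y_-)^{1/4}.
\]
H\"older's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-wave}(1), (3) and Theorem~\ref{thm-schro}(2)]
For a non-sharp pair $X$, including those with $r=\infty$, take $X_\pm=(1\pm\eta)X$ with
$\eta$ small. For a sharp pair, take $X_\pm$ close to $X$ on the sharp line. There
$2s=(d-a\sigma)/c$, which is nonconstant unless $a=2$. If $X\ne F$, then $1/\beta_0$ is
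affine on $[X_-,X_+]$, and Lemma~\ref{lem-two} gives the estimate with
$\ell^{\beta_0,1}$. If $X=F$, it gives the estimate with $\ell^{\beta,1}$, where
$\beta\to\beta_0$ as $X_\pm\to F$. In either case, all strong estimates with
$\beta<\beta_0$ follow by inclusion.
\end{proof}

\section{Critical estimates}\label{sec-critical}

We use a dyadic inequality of Wolff type; see \cite[Section~2]{COV}. The short proof
below is Garsia's \cite{Garsia}.

\begin{lem}\label{lem-garsia}
Let $1<R<\infty$, and let $f_N\ge0$ be finitely many functions in $L^R(\R^d)$, indexed by
dyadic numbers. Then
\[
 \Big\|\sum_N\E_Nf_N\Big\|_R\le R\,\Big\|\sup_M\sum_{N\ge M}\E_Mf_N\Big\|_R .
\]
\end{lem}
\begin{proof}
Call the two functions $f$ and $g$. For $y>0$, let $\Omega_M$ be the set where $M$ is the
least dyadic number with $\sum_{N\le M}\E_Nf_N>y$. It is a union of dyadic cubes of side
$1/M$. Hence
\[
 \int_{f>y}(f-y)\le\sum_M\int_{\Omega_M}\sum_{N\ge M}\E_Nf_N
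 =\sum_M\int_{\Omega_M}\sum_{N\ge M}\E_Mf_N\le\int_{f>y}g .
\]
Multiply by $y^{R-2}$ and integrate in $y$. This gives $\int f^R\le R\int f^{R-1}g$, and
H\"older's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-wave}(2) and Theorem~\ref{thm-schro}(1)]
Put $\beta=q/2$ and $R=r/2$, so that $1<\beta<R<\infty$. In both cases \eqref{averaged}
holds with $\varepsilon>0$. As in \cite{Gong}, the Littlewood--Paley inequality for the
$\ell^2$-valued function $(\sqrt{n_j}\,U|D|^{-s}g_j)_j$ gives
\[
 \|\rho(t)\|_R\lesssim\Big\|\sum_NN^{-2s}\rho_N(t)\Big\|_R .
\]
By \eqref{constancy}, it is enough to bound $\sum_N\E_Nf_N$ for $f_N=N^{-2s}\rho_{N,h}$,
uniformly in $h$. Lemma~\ref{lem-garsia} and $\beta\le R$ give, for each $t$,
\[
 \Big\|\sum_N\E_Nf_N\Big\|_R\lesssim\sum_{i\ge0}\Big\|\sup_M\E_Mf_{2^iM}\Big\|_R
 \le\sum_{i\ge0}\Big(\sum_M\|\E_Mf_{2^iM}\|_R^\beta\Big)^{1/\beta}.
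\]
By \eqref{averaged} and \eqref{pinch}, the $L^\beta(\mathrm d\mu)$ norm of the last
expression is at most a constant times
\[
 \sum_{i\ge0}2^{-\varepsilon i}\Big(\sum_N\|\gamma_N\|_{\Sch^\beta}^\beta\Big)^{1/\beta}
 \lesssim\|\gamma\|_{\Sch^\beta}=\|n\|_{\ell^\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-KG}]
The function $\langle\xi\rangle-|\xi|$ is the Fourier transform of an integrable function.
Indeed, its smooth low-frequency part $\langle\xi\rangle$ is harmless, and the remaining
dyadic pieces have kernels with $L^1$ norm $O(\min\{N,N^{-1}\})$. So
$M_t=e^{it(\langle D\rangle-|D|)}$ is convolution with a measure of total variation at
most $e^{C|t|}$. In particular $M_t$ and $M_t^{-1}$ are bounded on $L^r(\R^d;\ell^2)$,
uniformly for $t\in\supp\mu$. Let $s_0=s(q,r)$, and note that $0\le s_0\le s$. Then
\begin{equation}\label{KG}
 e^{it\langle D\rangle}\langle D\rangle^{-s}=M_t\,e^{it|D|}|D|^{-s_0}Q,\qquad
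 Q=|D|^{s_0}\langle D\rangle^{-s},
\end{equation}
and $Q$ is a contraction. The singular values of $Q\gamma Q$ are at most those of
$\gamma$, so we may apply Theorem~\ref{thm-wave} to the eigenfunctions of $Q\gamma Q$.
\end{proof}

\section{Proof of Theorem~\ref{thm-nec}}\label{sec-nec}

We superpose semiclassical examples of the kind used in \cite{BHLNS,BLN,FLL} over many
frequencies, as Gong \cite{Gong} does for $r=\infty$. By the spectral theorem,
\eqref{goal} bounds the density of any positive trace-class operator $\gamma$ in terms of
its eigenvalues, and the density is additive in $\gamma$. Our operators live on
$|\xi|\ge1/2$, where $Q$ in \eqref{KG} is invertible if $s=s_0$. So the Klein--Gordon case
reduces to the wave case.

\subsection{One frequency}
Fix a unit interval $I_0$ with $\mu(I_0)>0$, and let $E_0=I_0\cap\supp\mu$. Let $N\ge1$,
$w\ge1/N$ and $\delta=wN^{1-a}\le1$. Assume that $\delta=1$ or that $\mu$ is Ahlfors
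regular. Then a maximal $\delta$-separated set $\{t_i\}\subset E_0$ has
$O(\delta^{-\alpha})$ points. For a large constant $A$, put
\[
 T_i=\ind_{\{|x|<Aw\}}\psi_0(|D|/N)U(t_i),\qquad\Gamma_N=\sum_iT_i^*T_i,\qquad
 m_N=(Nw)^d\delta^{-\alpha}.
\]
Clearly $\Tr\Gamma_N\lesssim m_N$. If $|t_i-t_{i'}|\ge C_A\delta$, integration by parts
bounds the kernel of $T_iT_{i'}^*$ by $CN^d(N^a|t_i-t_{i'}|)^{-d-1}$. Since
$N^a\delta=Nw\ge1$, this gives $\|T_iT_{i'}^*\|\lesssim(|t_i-t_{i'}|/\delta)^{-d-1}$. By
Schur's test, $\|\Gamma_N\|\lesssim1$.

Let $k_t$ be the convolution kernel of $U(t)|D|^{-s}\psi_0(|D|/N)$. By Plancherel's
theorem, $\|k_t\|_2^2\simeq N^{d-2s}$, and for $|t|\le\delta$,
\[
 \int|y|^2|k_t(y)|^2\rd y\lesssim(N^{-1}+|t|N^{a-1})^2N^{d-2s}\lesssim w^2N^{d-2s}.
\]
The density of $T_i^*T_i$ at $(t,x)$ is $\int_{|y|<Aw}|k_{t-t_i}(x-y)|^2\rd y$. If $A$ is
large, Chebyshev's inequality therefore shows that the density of $\Gamma_N$ is
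\begin{equation}\label{lower}
 \gtrsim N^{d-2s}=N^{2d/r+2a\alpha/q}\qquad\text{for }t\in E_0,\ |x|\le w .
\end{equation}
Taking $w=1/N$, we see that \eqref{goal} forces
$N^{2a\alpha/q}\lesssim N^{a\alpha/\beta}$ for Ahlfors regular $\mu$. Thus $\beta\le q/2$,
as in \cite[Theorem~1.11]{FLL}.

\subsection{Many frequencies}
The remaining assertions correspond to the following choices.
\begin{enumerate}
\item[(a)] $a=1$ and $\beta=\beta_*$. Take $w=1$, so that $\delta=1$ and $m_N=N^d$.
\item[(b)] $r=\infty$ and $\beta=q/2$. Take $w=1/N$, so that $m_N=N^{a\alpha}$.
\item[(c)] $a\ne1$ and $\beta=q/2=\beta_*$, that is, $d/r=(d-\alpha)/q$. Fix a small $w$,
so that $m_N=w^{d-\alpha}N^{d-\alpha+a\alpha}$. The number of dyadic $N\ge1/w$ with
$wN^{1-a}\le1$ is unbounded as $w\to0$.
\end{enumerate}
In each case $1<\beta<\infty$, the numbers $m_N$ grow geometrically, and
$N^{2s-d}m_N^{1/\beta}=w^{2d/r}$ does not depend on $N$. Let
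$\gamma=\sum_NN^{2s-d}\Gamma_N$, summed over $L$ permitted dyadic values of $N$. By
\eqref{lower}, the $L^{q/2}L^{r/2}$ norm of its density is $\gtrsim Lw^{2d/r}$.

By Ky Fan's inequality, the $n$th eigenvalue $\lambda_n$ of $\gamma$ satisfies
$n\lambda_n\lesssim\sum_NN^{2s-d}\min\{n,m_N\}$. Equivalently,
\[
 n^{1/\beta}\lambda_n\lesssim w^{2d/r}\sum_N\min\big\{(n/m_N)^{1/\beta},(m_N/n)^{1/\beta'}\big\}.
\]
The last sum is bounded in $n$, and its total over dyadic $n$ is $O(L)$. Hence
$\|(\lambda_n)\|_{\ell^{\beta,v}}\lesssim w^{2d/r}L^{1/v}$. An estimate with
$\ell^{\beta,v}$ would give $L\lesssim L^{1/v}$ for all $L$, which is false for $v>1$.
This proves Theorem~\ref{thm-nec}. Corollary~\ref{cor} follows from it and
Theorem~\ref{thm-wave}. \qed

\end{document}
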